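\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\wh}{\widehat}
\newcommand{\ci}{\subseteq}
\newcommand{\es}{\varnothing}
\newcommand{\two}{\mathbf{2}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\setm}[2]{\{\,#1\mid#2\,\}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conc}{Con_c}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{hashimoto}{Hashimoto's Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}{Problem}

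\begin{document}

\title[Refinement for tensor products]
{Refinement, factorization, and cancellation for tensor products of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\otimes B$ be a capped tensor product of lattices with zero.
G.~Gr\"atzer and F.~Wehrung determined its congruences. We determine its
isomorphisms: if $A\otimes B$ is directly indecomposable, then every
isomorphism onto a capped tensor product $C\otimes D$ is the interchange
\[
 (E_1\otimes E_2)\otimes(E_3\otimes E_4)\to
 (E_1\otimes E_3)\otimes(E_2\otimes E_4)
\]
of four common factors. No chain condition is assumed. The same holds for box
products of arbitrary bounded lattices.

It follows that the finite lattices, under direct product and tensor product,
form a polynomial semiring. We also prove that a finite lattice can be
cancelled from all capped tensor products if and only if it is directly
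indecomposable.
\end{abstract}

\maketitle

\section{Introduction}

The tensor product of join-semilattices with zero, see J.~Anderson and
N.~Kimura \cite{AK} and G.~A. Fraser \cite{Fr}, includes two classical
constructions. For bounded distributive lattices, $A\otimes B$ is the free
product. For a finite poset $P$, the tensor product $A\otimes\two^P$ is the
power $A^P$ of G.~Birkhoff's arithmetic \cite{Bi}.

The elements of $A\otimes B$ are certain subsets of $A\times B$. If each of
them is a finite union of pure tensors, then $A\otimes B$ is called
\emph{capped}; this is always so for finite lattices. G.~Gr\"atzer, H.~Lakser,
and R.~W. Quackenbush \cite{GLQ}, for finite lattices, and G.~Gr\"atzer and
F.~Wehrung \cite{GW}, for all capped tensor products of lattices, proved that
\[
 \Conc(A\otimes B)\cong\Conc A\otimes\Conc B.
\]
This describes the part of a tensor decomposition that is visible in the
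congruences. If $A$ and $B$ are simple, then none of it is visible. We ask
how far the lattice $A\otimes B$ itself determines its factors, and what the
isomorphisms between two tensor products are.

The model for an answer is the following result of J.~Hashimoto \cite{Ha}.

\begin{hashimoto}
Any two direct decompositions of a connected poset have a common strict
refinement.
\end{hashimoto}

Applied to posets of join-irreducible elements, it settles the question for
finite distributive lattices. It also underlies the refinement and
cancellation theory of powers, see Section~\ref{S:earlier}, in which one of the
two tensor factors is always distributive. For general lattices, it cannot be
applied in this way. The join-irreducible elements of $M_3\otimes M_3$ form an
antichain, and an infinite lattice may have none.

Let $\varphi\colon A\otimes B\to C\otimes D$ be an isomorphism. A \emph{strict
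refinement} of $\varphi$ consists of lattices with zero $E_1$, \dots, $E_4$ and
isomorphisms
\begin{align*}
 \alpha&\colon E_1\otimes E_2\to A,& \beta&\colon E_3\otimes E_4\to B,\\
 \gamma&\colon E_1\otimes E_3\to C,& \delta&\colon E_2\otimes E_4\to D,
\end{align*}
such that these four tensor products are capped and, for all $e_i\in E_i$,
\[
 \varphi\bigl(\alpha(e_1\otimes e_2)\otimes\beta(e_3\otimes e_4)\bigr)
 =\gamma(e_1\otimes e_3)\otimes\delta(e_2\otimes e_4).
\]
We call a finite lattice \emph{prime} if it is directly indecomposable, has more
than two elements, and is not the tensor product of two lattices with more than
two elements each.

\begin{main}\hfill
\begin{enumerate}
\item[(i)] Every isomorphism between directly indecomposable capped tensor
products of lattices with zero has a strict refinement. The corresponding
statement holds for box products of arbitrary bounded lattices.
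\item[(ii)] Under direct product and tensor product, the isomorphism types of
finite lattices form the polynomial semiring over $\mathbb N$ whose variables
are the types of the prime lattices.
\item[(iii)] A nontrivial finite lattice $B$ is directly indecomposable if and
only if
\[
 A\otimes B\cong C\otimes B\quad\text{implies}\quad A\cong C,
\]
for all lattices with zero $A$ and $C$ for which these products are capped.
\end{enumerate}
\end{main}

Direct indecomposability cannot be omitted from (i), see
Example~\ref{E:NH}. We do not know whether capping can.

Section~\ref{S:tensor} collects the facts that we borrow. In
Section~\ref{S:points}, we represent a lattice on an ordered space of filters,
and in Section~\ref{S:critical}, we put a graph on this space. The graph is the
main new tool. It is defined from the lattice alone, and it turns tensor
products into Cartesian products. In Section~\ref{S:linked}, we compare two
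product decompositions of a space carrying both an order and a graph.
Section~\ref{S:refinement} returns to lattices and proves the first half of (i).
Statements (ii) and (iii) are proved in Section~\ref{S:cancel}, and the second
half of (i) in Section~\ref{S:box}. Section~\ref{S:discussion} contains
corollaries, a comparison with earlier work, and open problems.

\section{Tensor products}\label{S:tensor}

All lattices have a zero and, unless we say otherwise, more than one element.
The two-element chain is $\two$.

A \emph{bi-ideal} of $A\times B$ is a lower subset $u$ that contains
$(A\times\{0\})\cup(\{0\}\times B)$ and is closed under joins of two pairs with
a common coordinate. The finitely generated bi-ideals, ordered by inclusion,
form the join-semilattice $A\otimes B$. The \emph{pure tensor} $a\otimes b$ is
the bi-ideal generated by $(a,b)$. It consists of the pairs below $(a,b)$ and
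the pairs with a zero coordinate. A bi-ideal is \emph{capped} if it is a finite
union of pure tensors. The following facts are in Sections 2, 3, and 7 of
\cite{GW}.

\begin{lemma}\label{L:facts}\hfill
\begin{enumerate}
\item[(i)] The tensor product is associative and commutative, with unit $\two$.
It preserves finite direct products and directed colimits in each variable.
\item[(ii)] $(a\otimes b)\cap(a'\otimes b')=(a\wedge a')\otimes(b\wedge b')$. If
$a'\le a$ and $b'\le b$, then the \emph{mixed tensor}
$(a'\otimes b)\cup(a\otimes b')$ is a bi-ideal.
\item[(iii)] Zero-preserving lattice embeddings $A_0\to A$ and $B_0\to B$ induce
a join-embedding $A_0\otimes B_0\to A\otimes B$. It takes capped bi-ideals to
capped bi-ideals, and it preserves meets if $A\otimes B$ is a lattice.
\item[(iv)] A capped tensor product is a lattice whose meet is intersection.
\end{enumerate}
\end{lemma}

By (iii), the tensor product of two locally finite lattices is capped.

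As in \cite{GW}, a \emph{capped sub-tensor product} of $A$ and $B$ is a set of
capped bi-ideals that contains the mixed tensors, is closed under binary
intersection, and is a lattice under inclusion. We use this notion only to avoid
repeating arguments in Section~\ref{S:box}.

The \emph{sections} of a set $Z\ci X\times Y$ are the sets
\[
 Z^y=\setm{x}{(x,y)\in Z},\qquad Z_x=\setm{y}{(x,y)\in Z}.
\]

\begin{lemma}\label{L:rect}
Let $X$ and $Y$ be zero-dimensional Hausdorff spaces and let $Z\ci X\times Y$
be compact and open. Then $Z$ has finitely many sections, and the maps
$y\mapsto Z^y$ and $x\mapsto Z_x$ are locally constant. Every nonempty rectangle
in $Z$ lies in a rectangle in $Z$ whose sides are intersections of nonempty
families of sections. There are only finitely many rectangles of this kind.
\end{lemma}

\begin{proof}
The set $Z$ is a finite union of clopen rectangles, which gives the statements on
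finiteness and local constancy. If $\es\ne U\times V\ci Z$, then replace $U$ by
$U'=\bigcap_{y\in V}Z^y$ and $V$ by $\bigcap_{x\in U'}Z_x$.
\end{proof}

\section{Points}\label{S:points}

Let $\Fil L$ be the set of nonempty filters of a lattice $L$, ordered by
\emph{reverse} inclusion. We identify an element of $L$ with the filter it
generates. Thus $f\le u$ means $u\in f$, and the improper filter is $0$. The meet
$f\wedge u$ is generated by the elements $w\wedge u$, for $w\in f$. We write
$\dn f=\setm{g\in\Fil L}{g\le f}$.

Give $\Fil L$ the topology inherited from $\two^L$. It is zero-dimensional and
Hausdorff, and the order is closed. The sets $\dn u$, for $u\in L$, are compact
and open, and they cover $\Fil L$. In particular, $0$ is isolated and every
$\dn f$ is compact. By compactness and Zorn's Lemma, every member of a closed
subset of $\Fil L$ lies above a minimal member, and every member of a compact
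subset lies below a maximal member.

\begin{definition}
A filter is \emph{sharp} if, for some $u\in L$, it is minimal in the closed set
$\setm{f}{f\nleq u}$. Let $X(L)$ be the closure of the set of sharp filters.
Its members are the \emph{points} of $L$. For $f\in\Fil L$, put
$\wh f=X(L)\cap\dn f$. The sets $\wh u$, for $u\in L$, are called
\emph{principal}.
\end{definition}

The points of a finite lattice are its join-irreducible elements.

\begin{lemma}\label{L:hat}\hfill
\begin{enumerate}
\item[(i)] The principal sets are compact and open, and they cover $X(L)$. We
have $\wh0=\es$ and $\wh{u\wedge v}=\wh u\cap\wh v$. Moreover, $u\le v$ if and
only if $\wh u\ci\wh v$.
\item[(ii)] A compact subset of $X(L)$ disjoint from $\wh f$ is disjoint from
$\wh w$, for some $w\in f$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u\nleq v$, then a minimal filter $f\le u$ with $f\nleq v$ belongs to
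$\wh u-\wh v$. The rest of (i) is clear. For (ii), observe that $\wh f$ is the
intersection of the downward directed family of closed sets $\wh w$, for
$w\in f$.
\end{proof}

Let $L$ be a capped sub-tensor product of $A$ and $B$. For nonzero filters $p$
of $A$ and $q$ of $B$, let $p\otimes q$ be the filter of $L$ generated by all
$a\otimes b$ with $a\in p$ and $b\in q$. If
$u=\bigcup_{i<n}a_i\otimes b_i\in L$, then
\begin{equation}\label{E:below}
 p\otimes q\le u\quad\text{iff}\quad p\le a_i\text{ and }q\le b_i,
 \text{ for some }i<n.
\end{equation}
Put $u^q=\bigvee\setm{a_i}{q\le b_i}$. Since $u$ is a bi-ideal, it contains
$(u^q,b)$, for some $b\in q$. Therefore,
\begin{equation}\label{E:section}
 p\otimes q\le u\quad\text{iff}\quad p\le u^q.
\end{equation}

\begin{proposition}\label{P:points}
The map $(p,q)\mapsto p\otimes q$, on pairs of nonzero filters, is an order
embedding and a homeomorphism onto a closed subset of $\Fil L$. It maps
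$X(A)\times X(B)$ onto $X(L)$.
\end{proposition}

\begin{proof}
By \eqref{E:below}, the map is an order embedding, and the preimage of each
$\dn u$ is compact and open. So the map is continuous, and it takes this
preimage homeomorphically onto a closed subset of $\dn u$. This proves the first
statement. For the second, it is now enough to prove that the sharp filters of
$L$ are the filters $p\otimes q$ with $p$ and $q$ sharp.

Let $f$ be minimal with $f\nleq u$, and let
$v=\bigcup_{i<n}a_i\otimes b_i\in f$. Suppose that no $a_i\otimes b_i$ belongs to
$f$. Then $f\wedge(a_i\otimes b_i)\le u$, for all $i$, by minimality. So there is
$w\in f$ with $w\ci v$ and $w\cap(a_i\otimes b_i)\ci u$, for all $i$. This gives
$w\ci u$, a contradiction. Thus $f$ is generated by pure tensors.

Let $p$ be the set of all $a$ such that $a\otimes b\in f$, for some $b$, and define
$q$ symmetrically. By Lemma~\ref{L:facts}(ii), these are nonzero filters and
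$f=p\otimes q$. By \eqref{E:section}, $p$ is minimal with $p\nleq u^q$. So $p$ is
sharp, and likewise $q$.

Conversely, let $p$ be minimal with $p\nleq a_0$ and let $q$ be minimal with
$q\nleq b_0$. Choose $a\in p$ above $a_0$ and $b\in q$ above $b_0$, and put
$u=(a_0\otimes b)\cup(a\otimes b_0)$. Then $p\otimes q\nleq u$. Take a minimal
$f\le p\otimes q$ with $f\nleq u$. As we have just seen, $f=p'\otimes q'$, where
$p'\le p$ and $q'\le q$. By \eqref{E:below}, $p'\nleq a_0$ and $q'\nleq b_0$.
Hence $f=p\otimes q$.
\end{proof}

From now on, we identify $X(L)$ with $X(A)\times X(B)$. Then
$\wh{p\otimes q}=\wh p\times\wh q$, and \eqref{E:section} yields:

\begin{corollary}\label{C:sections}
A product of principal sets is principal, and every section of a principal set
is principal.
\end{corollary}

\section{Critical filters}\label{S:critical}

The ordered space $X(L)$ does not determine which of its subsets are principal.
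We now find the smallest places at which a set can fail to be principal.

\begin{definition}
Let $Z\ci X(L)$ be compact and open. We say that $Z$ \emph{holds} at a filter
$f$ if
\[
 Z\cap\wh f\ci\wh v\ci Z,\quad\text{for some }v\in L.
\]
Otherwise, $Z$ \emph{fails} at $f$. A minimal filter at which $Z$ fails is
\emph{$Z$-critical}. A filter is \emph{critical} if it is $Z$-critical for some
$Z$. Let $\Cr L$ be the closure of the set of critical filters.
\end{definition}

\begin{lemma}\label{L:holds}
Let $Z\ci X(L)$ be compact and open.
\begin{enumerate}
\item[(i)] If $Z$ holds at $f$, then it holds throughout $\dn w$, for some
$w\in f$. So the filters at which $Z$ fails form a closed upper set, which does
not contain~$0$.
\item[(ii)] $Z$ holds at $w\in L$ if and only if $Z\cap\wh w$ is principal.
\item[(iii)] $Z$ is principal if and only if there is no $Z$-critical filter.
\end{enumerate}
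\end{lemma}

\begin{proof}
For (i), apply Lemma~\ref{L:hat}(ii) to $Z-\wh v$. If
$Z\cap\wh w\ci\wh v\ci Z$, then $Z\cap\wh w=\wh{v\wedge w}$; this proves (ii). If
$Z$ is not principal, then it fails at any $w\in L$ with $Z\ci\wh w$, and there
is a $Z$-critical filter below $w$, by (i). A principal set holds everywhere.
\end{proof}

For the rest of this section, let $L=A\otimes B$ be capped.

\begin{lemma}\label{L:rows}
A compact open set $Z\ci X(A)\times X(B)$ is principal if all its sections are
principal.
\end{lemma}

\begin{proof}
Let $I=\setm{(a,b)}{\wh a\times\wh b\ci Z}$. A principal set containing $\wh a$
and $\wh{a'}$ contains $\wh{a\vee a'}$, so $I$ is a bi-ideal. By
Lemma~\ref{L:rect}, we can write $Z=\bigcup_{i<n}\wh{a_i}\times\wh{b_i}$. Let
$u=\bigvee_{i<n}a_i\otimes b_i$. Then $Z\ci\wh u$. Also $u\ci I$, and so
$\wh u\ci Z$, by \eqref{E:below}.
\end{proof}

\begin{lemma}\label{L:parallel}
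Every $Z$-critical filter of $L$ is either of the form $e\otimes q$, where
$q\in X(B)$ and $e$ is $Z^q$-critical, or of the form $p\otimes e$, where
$p\in X(A)$ and $e$ is $Z_p$-critical.
\end{lemma}

\begin{proof}
Let $F$ consist of the filters $e\otimes q$ such that $q\in X(B)$ and $Z^q$ fails
at $e$, and of the filters $p\otimes e$ such that $p\in X(A)$ and $Z_p$ fails at
$e$. By Lemmas~\ref{L:rect} and \ref{L:holds}(i) and
Proposition~\ref{P:points}, $F$ is closed. Moreover, $Z$ fails at every member
of $F$. Indeed, if $Z\cap(\wh e\times\wh q)\ci\wh v\ci Z$, then taking sections
at $q$ shows that $Z^q$ holds at $e$.

Let $f$ be $Z$-critical and let $w\in f$. Then $Z\cap\wh w$ is not principal. By
Lemma~\ref{L:rows}, one of its sections, say $Z^q\cap\wh{w^q}$, is not principal.
So $w^q\otimes q\in F\cap\dn w$. The compact sets $F\cap\dn w$, for $w\in f$, are
therefore nonempty. They are downward directed, so some member of $F$, say
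$e\otimes q$, lies below $f$. Decreasing $e$, we may take it to be
$Z^q$-critical. By the minimality of $f$, we have $f=e\otimes q$.
\end{proof}

\begin{proposition}\label{P:critical}
$\Cr(A\otimes B)$ is the union of the two sets
\[
 \setm{e\otimes q}{e\in\Cr A,\ q\in X(B)},\qquad
 \setm{p\otimes e}{p\in X(A),\ e\in\Cr B}.
\]
\end{proposition}

\begin{proof}
Both sets are closed, so their union contains $\Cr L$, by
Lemma~\ref{L:parallel}. For the reverse inclusion, by symmetry and continuity, it
suffices to prove that $e\otimes q$ is critical if $e$ is critical and $q$ is sharp.

Let $e$ be $Y$-critical and let $q$ be minimal with $q\nleq b_0$. Choose $a\in e$
with $Y\ci\wh a$, and $b\in q$ with $b_0\le b$. Put
\[
 Z=(Y\times\wh b)\cup(\wh a\times\wh{b_0}).
\]
Then $Z^q=Y$, so $Z$ fails at $e\otimes q$. Let $f\le e\otimes q$ be $Z$-critical.
Each section $Z_p$ is $\wh b$, $\wh{b_0}$, or $\es$, hence principal. By
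Lemma~\ref{L:parallel}, $f=e'\otimes q'$, where $q'\le q$ is a point and
$e'\le e$ is $Z^{q'}$-critical. If $q'<q$, then $q'\le b_0$ and $Z^{q'}=\wh a$ is
principal, which is impossible. So $q'=q$, and then $e'=e$.
\end{proof}

\begin{definition}
Two distinct points $x$ and $y$ of a lattice $K$ are \emph{adjacent}, in symbols
$x\sim y$, if both are maximal in $\wh e$, for some $e\in\Cr K$.
\end{definition}

For instance, the three points of $M_3$ are pairwise adjacent. If $q$ is a point,
then the maximal elements of $\wh e\times\wh q$ are the pairs $(p,q)$ with $p$
maximal in $\wh e$. So Proposition~\ref{P:critical} gives:

\begin{corollary}\label{C:cartesian}
In $X(A\otimes B)$, we have $(p,q)\sim(p',q')$ if and only if either $p\sim p'$
and $q=q'$, or $p=p'$ and $q\sim q'$.
\end{corollary}

\section{Linked spaces}\label{S:linked}

\begin{definition}
A \emph{linked space} is a nonempty zero-dimensional Hausdorff space with a
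partial order and a symmetric irreflexive relation $\sim$. Two points are
\emph{linked} if they are comparable (possibly equal) or adjacent. A subset is
\emph{saturated} if it contains every point linked to one of its points. The
space is \emph{connected} if it has no proper nonempty clopen saturated subset.

The \emph{product} of two linked spaces has the product topology, the product
order, and the adjacency described in Corollary~\ref{C:cartesian}.
\end{definition}

By taking sections, we see that a product is connected if and only if both
factors are. If a continuous map from a connected linked space to a
zero-dimensional Hausdorff space takes equal values at linked points, then it is
constant.

For $W\ci X(L)$, put $L_W=\setm{u\in L}{\wh u\ci W}$.

\begin{proposition}\label{P:connected}
If $W\ci X(L)$ is clopen and saturated, with complement $W'$, then $L$ is the
direct product of its ideals $L_W$ and $L_{W'}$. The lattice $L$ is directly
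indecomposable if and only if $X(L)$ is connected.
\end{proposition}

\begin{proof}
For the first statement, it is enough to prove that the set
\begin{equation}\label{E:patch}
 Z=(\wh u\cap W)\cup(\wh v\cap W')
\end{equation}
is principal, for all $u,v\in L$. Suppose that $e$ is $Z$-critical. Every point of
$\wh e$ lies below a maximal one, and any two maximal ones are linked. So
$\wh e$ lies in $W$ or in $W'$, say in $W$. Choose $w\in e$ such that $\wh w$ is
disjoint from $\wh u\cap W'$. Then $Z\cap\wh e\ci\wh{u\wedge w}\ci Z$, a
contradiction. If $W$ and $W'$ are nonempty, then both factors are nontrivial.

Conversely, let $L$ be the direct product of nonzero ideals $L_1$ and $L_2$.
Write $w_i$ for the component of $w\in L$ in $L_i$. Let $O_i$ be the set of
nonzero filters meeting $L_i$. These two sets are disjoint, and they are clopen
because $O_i\cap\dn w=\dn w_i-\{0\}$.

Let $f$ be a nonzero filter outside $O_1\cup O_2$. Then $f\wedge u_i<f$, for
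$u\in f$ and $i=1,2$. If $f$ were minimal with $f\nleq v$, then some $w\in f$
would satisfy $w_1,w_2\le v$, which is impossible. So $X(L)\ci O_1\cup O_2$, and
$\wh w=\wh{w_1}\cup\wh{w_2}$, for all $w\in L$. If $f$ were $Z$-critical, then, by
Lemma~\ref{L:holds}, both sets $Z\cap\wh{w_i}$ would be principal, for some
$w\in f$. Their union $Z\cap\wh w$ would be principal, again a contradiction.
So $\Cr L\ci O_1\cup O_2$. It follows that $X(L)\cap O_1$ is a proper nonempty
clopen saturated set.
\end{proof}

\begin{corollary}\label{C:indec}
A capped tensor product is directly indecomposable if and only if both its
factors are.
\end{corollary}

Now let a space have two product decompositions,
\[
 X=X_A\times X_B=X_C\times X_D.
\]
We denote the four coordinates of $x\in X$ by $x_A$, $x_B$, $x_C$, $x_D$, and we
write
\[
 x=(x_A,x_B)=[x_C,x_D],\qquad g(x,y)=[x_C,y_D].
\]
The decompositions are \emph{compatible} if $g(x,y)_A$ depends only on $x_A$ and
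$y_A$, while $g(x,y)_B$ depends only on $x_B$ and $y_B$.

\begin{proposition}\label{P:compatible}
Any two product decompositions of a connected linked space are compatible.
\end{proposition}

\begin{proof}
Two adjacent points agree in exactly one of the coordinates $A$ and $B$. We say
that the pair \emph{keeps} this coordinate.

\begin{claim}
Let $c,c'\in X_C$ be linked. If $[c,d]_A=[c',d]_A$ holds for one $d\in X_D$, then
it holds for all $d\in X_D$.
\end{claim}

\begin{proof}
We may assume that $c\le c'$ or $c\sim c'$. For $d\in X_D$, put $x=[c,d]$ and
$y=[c',d]$. The point $(y_A,x_B)$ lies between $x$ and $y$, or it is one of them.
So
\[
 (y_A,x_B)=[\mu(d),d],
\]
for a continuous map $\mu\colon X_D\to X_C$. Since $x_A=y_A$ if and only if
$\mu(d)=c$, it suffices to prove that $\mu$ is constant. As $X_D$ is connected,
we need only show that $\mu(d)=\mu(d')$ if $d\le d'$ or $d\sim d'$. Put
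$x'=[c,d']$ and $y'=[c',d']$.

\emph{Case 1: $c\sim c'$ and $d\sim d'$.} We have to show that the pairs $x,y$
and $x',y'$ keep the same coordinate. Otherwise, by symmetry, let $x_B=y_B$ and
$x'_A=y'_A$. The four points are distinct. If $x,x'$ keeps $A$, then $x=y$ or
$x=y'$, according as $y,y'$ keeps $A$ or $B$. If $x,x'$ keeps $B$, then $x'=y$ or
$x'=y'$, according as $y,y'$ keeps $A$ or $B$. Each case is contradictory.

\emph{Case 2: $c\sim c'$ and $d\le d'$.} Again, suppose that $x_B=y_B$ and
$x'_A=y'_A$. Then $x_A\le x'_A=y'_A$ and $x_B=y_B\le y'_B$. So $x\le y'$, that is,
$c\le c'$. Interchanging $c$ and $c'$, we get $c=c'$, a contradiction.

\emph{Case 3: $c\le c'$ and $d\sim d'$.} Let $T$ be the interval from $c$ to $c'$.
By Case~2, with $C$ and $D$ interchanged, the pairs $[t,d],[t,d']$ keep the same
coordinate for all $t\in T$. Now $\mu(d)$ is the largest $t\in T$ with
$[t,d]_B=[c,d]_B$. It is also the least $t\in T$ with $[t,d]_A=[c',d]_A$. One of
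these two descriptions is unchanged when $d$ is replaced by $d'$.

\emph{Case 4: $c\le c'$ and $d\le d'$.} Clearly, $\mu(d)\le\mu(d')$. Put
$z=[\mu(d'),d]$. Then $z\le y$ and $z\le(y'_A,x'_B)$, so the point $(x_A,z_B)$ lies
below both $y$ and $x'$. The greatest lower bound of $y$ and $x'$ is $x$. Hence
$z_B\le x_B$, and so $z\le(y_A,x_B)$. Thus $\mu(d')\le\mu(d)$.
\end{proof}

Fix $p\in X_A$ and $w\in X$. Let $q,q'\in X_B$ be linked, and put $x=(p,q)$ and
$y=(p,q')$. Then $x_C$ and $y_C$ are linked. The point $[y_C,x_D]$ lies between
$x$ and $y$, or it is one of them. So $[y_C,x_D]_A=p=[x_C,x_D]_A$. By the Claim,
$g(x,w)_A=g(y,w)_A$. Since $X_B$ is connected, the continuous map
$q\mapsto g((p,q),w)_A$ is constant.

Thus $g(x,w)_A$ does not depend on $x_B$. Interchanging $C$ and $D$, we see that
it does not depend on $w_B$. Interchanging $A$ and $B$ completes the proof.
\end{proof}

\begin{lemma}\label{L:four}
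If the decompositions are compatible, then there are zero-dimensional Hausdorff
spaces $X_1$, \dots, $X_4$ and homeomorphisms
\begin{align*}
 X_A&\cong X_1\times X_2,& X_B&\cong X_3\times X_4,\\
 X_C&\cong X_1\times X_3,& X_D&\cong X_2\times X_4,
\end{align*}
under which both decompositions assign the same four coordinates to every point
of~$X$.
\end{lemma}

\begin{proof}
Write $g(x,y)=(g_A(x_A,y_A),g_B(x_B,y_B))$. The continuous operations $g_A$ and
$g_B$ inherit the identities
\[
 g(x,x)=x,\qquad g(g(x,y),z)=g(x,z)=g(x,g(y,z)).
\]
Fix $o\in X$. Put $X_1=g_A(X_A,o_A)$ and $X_2=g_A(o_A,X_A)$. By these identities,
$p\mapsto(g_A(p,o_A),g_A(o_A,p))$ is a homeomorphism of $X_A$ onto
$X_1\times X_2$, with inverse $g_A$. Define $X_3$ and $X_4$ from $g_B$ in the same
way. Then $x_C\mapsto g(x,o)$ and $x_D\mapsto g(o,x)$ are the remaining two
homeomorphisms.
\end{proof}

\section{The Refinement Theorem}\label{S:refinement}

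Let $L$ be a capped sub-tensor product of $A$ and $B$, identified by an
isomorphism $\varphi$ with a capped sub-tensor product of $C$ and $D$. Assume
that the two resulting decompositions of $X(L)$ are compatible, and use the
coordinates of Lemma~\ref{L:four}.

We identify each of the five lattices with its lattice of principal sets. Thus
$A$ is a lattice of subsets of $X_1\times X_2$, with intersection as meet, and
similarly for the others. Let $E_i$ be the family of all subsets of $X_i$ obtained
from members of $L$ by fixing the other three coordinates. By
Corollary~\ref{C:sections}, $E_1$ is also the family of sections in $X_1$ of
members of $A$, and also of members of $C$. The corresponding statements hold for
the other $E_i$. Each $E_i$ contains $\es$ and has a nonempty member.

\begin{lemma}\label{L:factors}\hfill
\begin{enumerate}
\item[(i)] If $U_i\in E_i$, then $U_1\times U_2\in A$, $U_3\times U_4\in B$,
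$U_1\times U_3\in C$, and $U_2\times U_4\in D$.
\item[(ii)] Each $E_i$ is a lattice under inclusion, with intersection as meet.
\item[(iii)] If $V_3\in E_3$ is nonempty, then $U\mapsto U\times V_3$ is a
zero-preserving lattice embedding of $E_1$ into $C$. Likewise, $E_2$ embeds into
$D$ by any nonempty $V_4\in E_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_1$ be a section of $Y\in A$ and let $U_3$ be a section of $Y'\in B$. Then
$U_1\times U_3$ is a section in $X(C)$ of $Y\times Y'\in L$, so it belongs to $C$.
The rest of (i) follows by symmetry.

Let $U,U'\in E_1$. Then $(U\cap U')\times V_3\in C$, so $U\cap U'\in E_1$. Let $Y$
be the join of $U\times V_3$ and $U'\times V_3$ in $C$. For every $x\in V_3$, the
section $Y^x$ belongs to $E_1$ and contains $U\cup U'$. By (i),
$Y\ci Y^x\times V_3$. As this holds for all $x\in V_3$, these sections are equal,
and $Y=Y^x\times V_3$. So the sets $U\times V_3$ form a sublattice of $C$. By
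symmetry, (ii) and (iii) follow.
\end{proof}

\begin{proposition}\label{P:refine}
Let $\varphi\colon A\otimes B\to C\otimes D$ be an isomorphism of capped tensor
products. If the two decompositions of the space of points are compatible, then
$\varphi$ has a strict refinement.
\end{proposition}

\begin{proof}
Fix nonempty $V_3\in E_3$ and $V_4\in E_4$. By Lemmas~\ref{L:factors}(iii) and
\ref{L:facts}(iii), there is a join-embedding
\[
 \varepsilon\colon E_1\otimes E_2\to C\otimes D=L,\qquad
 \varepsilon(U_1\otimes U_2)=U_1\times U_2\times V_3\times V_4.
\]
Tensoring with the nonzero element $V_3\times V_4$ of $B$ gives a join-embedding
\[
 \eta\colon A\to A\otimes B=L,\qquad \eta(Y)=Y\times V_3\times V_4.
\]
By Lemmas~\ref{L:rect} and \ref{L:factors}, every $Y\in A$ is a finite union, hence
a finite join, of sets $U_1\times U_2$ with $U_i\in E_i$. So $\varepsilon$ and
$\eta$ have the same range. Thus $\alpha=\eta^{-1}\varepsilon$ is an isomorphism
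of $E_1\otimes E_2$ onto $A$, and $\alpha(U_1\otimes U_2)=U_1\times U_2$.

The bi-ideal $\alpha^{-1}(Y)$ consists of the pairs $(U_1,U_2)$ with
$U_1\times U_2\ci Y$. It is capped, by Lemma~\ref{L:rect}.

By symmetry, we obtain $\beta$, $\gamma$, and $\delta$. Both sides of the equation
defining a strict refinement then denote the set
$U_1\times U_2\times U_3\times U_4$.
\end{proof}

\begin{theorem}[\textbf{Refinement Theorem}]\label{T:refine}
Let $\varphi\colon A\otimes B\to C\otimes D$ be an isomorphism of capped tensor
products of lattices with zero. If $A\otimes B$ is directly indecomposable, then
$\varphi$ has a strict refinement.
\end{theorem}

\begin{proof}
The linked space $X(L)$ depends only on the lattice $L$. By
Proposition~\ref{P:points} and Corollary~\ref{C:cartesian}, $\varphi$ therefore
gives two product decompositions of the linked space $X(A\otimes B)$. This space
is connected, by Proposition~\ref{P:connected}. Now apply
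Propositions~\ref{P:compatible} and \ref{P:refine}.
\end{proof}

\section{The Factorization and Cancellation Theorems}\label{S:cancel}

In the next result, the empty tensor product is $\two$, and the one-element
lattice is admitted as the zero of the semiring.

\begin{theorem}[\textbf{Factorization Theorem}]\label{T:factor}\hfill
\begin{enumerate}
\item[(i)] The finite directly indecomposable lattices are exactly the tensor
products of finitely many prime lattices.
\item[(ii)] Every isomorphism
$P_1\otimes\dots\otimes P_m\to Q_1\otimes\dots\otimes Q_n$ with prime factors is
a tensor product of isomorphisms followed by a permutation of the factors.
\item[(iii)] The isomorphism types of finite lattices, with $\times$ as addition
and $\otimes$ as multiplication, form the polynomial semiring over $\mathbb N$ in
the types of the prime lattices.
\end{enumerate}
\end{theorem}

\begin{proof}
The number of points is multiplicative, and only $\two$ has exactly one point. So
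(i) follows by induction from Corollary~\ref{C:indec}.

For (ii), we induct on the number of points. Write the isomorphism as
$\varphi\colon P_1\otimes P'\to Q_1\otimes Q'$ and take a strict refinement. Since
$P_1\cong E_1\otimes E_2$ and $Q_1\cong E_1\otimes E_3$ are prime, there are two
cases. If $E_1\not\cong\two$, then $E_2\cong E_3\cong\two$, and $\varphi$ is the
tensor product of isomorphisms $P_1\to Q_1$ and $P'\to Q'$. The induction
hypothesis applies to the latter. If $E_1\cong\two$, then we may take $E_2=P_1$
and $E_3=Q_1$, and $\varphi$ is the composite
\[
 P_1\otimes P'\xrightarrow{\mathrm{id}\otimes\beta^{-1}}
 P_1\otimes Q_1\otimes E_4\longrightarrow
 Q_1\otimes P_1\otimes E_4\xrightarrow{\mathrm{id}\otimes\delta}Q_1\otimes Q',
\]
where the middle map interchanges two factors. Factor $E_4$ into primes and apply
the induction hypothesis to $\beta$ and $\delta$.

Finally, a finite lattice is uniquely a direct product of directly indecomposable
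lattices, and $\otimes$ distributes over $\times$. This gives (iii).
\end{proof}

In the following result, $A$ and $C$ may be infinite, and they need not have any
directly indecomposable direct factor.

\begin{theorem}[\textbf{Cancellation Theorem}]\label{T:cancel}
For a nontrivial finite lattice $B$, the following are equivalent:
\begin{enumerate}
\item[(i)] $B$ is directly indecomposable.
\item[(ii)] If $A\otimes B$ and $C\otimes B$ are capped and isomorphic, then
$A\cong C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). Let $D$ be a second copy of $B$, identify $L=A\otimes B$ with
$C\otimes D$, and use the notation of Section~\ref{S:linked} for $X=X(L)$.

Call a class of the equivalence relation generated by the links a
\emph{component}. The spaces $X_B$ and $X_D$ are finite and connected, so each has
one component. Hence every component of $X$ has the form
\[
 K=K_A\times X_B=K_C\times X_D.
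\]
It is a connected linked space, so these two decompositions of $K$ are compatible.

For $p\in X_A$, define $\tau_p\colon X_B\to X_D$ by $\tau_p(q)=(p,q)_D$. For
$x\in X$, define a binary operation $h_x$ on $X_B$ and a set $\Sigma_x$ of maps
from $X_B$ to $X_D$ by
\begin{align*}
 h_x(q,q')&=g\bigl((x_A,q),(x_A,q')\bigr)_B,\\
 \Sigma_x&=\setm{\tau_p}{p=[x_C,d]_A\text{, for some }d\in X_D}.
\end{align*}
Both depend continuously on $x$ and range over finite discrete sets. Let $K$ be
the component of $x$. By compatibility, $g(y,z)_B=h_x(y_B,z_B)$, for all
$y,z\in K$. In the coordinates of Lemma~\ref{L:four} for $K$, the map $\tau_p$
depends only on the $X_2$-coordinate of $p\in K_A$, and the points $[x_C,d]_A$
have all possible $X_2$-coordinates. So $\Sigma_x=\setm{\tau_p}{p\in K_A}$.

Thus $h_x$ and $\Sigma_x$ are constant on components. The values of the pair
$(h_x,\Sigma_x)$ partition $X$ into finitely many clopen saturated sets. Let
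\[
 W=W_A\times X_B=W_C\times X_D
\]
be one of them, with value $(h,\Sigma)$.

We show that these decompositions of $W$ are compatible. Let $x,y\in W$ and let
$K$ be the component of $x$. Since $\tau_{y_A}\in\Sigma$, we can choose $p\in K_A$
with $\tau_p=\tau_{y_A}$, the choice depending only on $x_A$ and $y_A$. The point
$y^*=(p,y_B)\in K$ has the same $D$-coordinate as $y$, so $g(x,y)=g(x,y^*)$. By
compatibility in $K$, the $A$-coordinate of this point depends only on $x_A$ and
$p$, and its $B$-coordinate is $h(x_B,y_B)$.

Put $A'=A_{W_A}$ and $C'=C_{W_C}$. The ideal $L_W$ is the capped tensor product
$A'\otimes B$, and also $C'\otimes D$. The filters of an ideal $I$ of a lattice can
be identified with the filters of the lattice that meet $I$. These form an open
set, and the identification preserves and reflects sharpness. So $X(L_W)=W$,
$X(A')=W_A$, and $X(C')=W_C$. By Proposition~\ref{P:refine},
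\[
 A'\cong E_1\otimes E_2,\qquad C'\cong E_1\otimes E_3,\qquad
 E_3\otimes E_4\cong B\cong E_2\otimes E_4.
\]
The lattices $E_2$, $E_3$, and $E_4$ are finite. By Theorem~\ref{T:factor},
$E_2\cong E_3$, and so $A'\cong C'$. By Proposition~\ref{P:connected}, $A$ is the
direct product of the finitely many lattices $A'$, and $C$ is that of the
lattices $C'$. This proves (ii).

Conversely, let $B=B_1\times\dots\times B_n$, where $n\ge2$ and the $B_i$ are
directly indecomposable. Put $P=B_1\otimes\dots\otimes B_n$. Let $T$ be the
directed colimit of the tensor powers $P^{\otimes m}$ under the
$\{0,1\}$-lattice embeddings $x\mapsto x\otimes1$. Each $B_i$ occurs infinitely
often as a factor in this construction, so $T\otimes B_i\cong T$. Hence
$T\otimes B\cong T^n$.

By J.~Ketonen \cite{Ke}, every countable commutative semigroup embeds into the
semigroup of isomorphism types of countable Boolean algebras under direct
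product. Applying this to the cyclic group of order $n$, we obtain Boolean
algebras $G\not\cong H$ with $G^n\cong H^n$. Put $A=G\otimes T$ and
$C=H\otimes T$. Then
\[
 A\otimes B\cong G^n\otimes T\cong H^n\otimes T\cong C\otimes B.
\]

The lattice $A$ is the directed union of the finite $\{0,1\}$-sublattices
$G_0\otimes P^{\otimes m}$, where $G_0$ is a finite subalgebra of $G$. So $A$ is
locally finite, and $A\otimes B$ is capped. Each of these sublattices is a direct
power of the directly indecomposable lattice $P^{\otimes m}$, and its center is
$G_0\otimes1$. A central element of $A$ is central in every $\{0,1\}$-sublattice
containing it and its complement. So the center of $A$ is $G\otimes1\cong G$. The
same applies to $C$ and $H$. Therefore, $A\not\cong C$.
\end{proof}

\section{Box products}\label{S:box}

In this section, all lattices are bounded. For $a\in A$ and $b\in B$, the
\emph{box} $a\bx b$ is the mixed tensor $(a\otimes1)\cup(1\otimes b)$. The finite
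intersections of boxes form the \emph{box product} $A\bx B$. By \cite{GWb}, it is
a capped sub-tensor product of $A$ and $B$, whether or not $A\otimes B$ is capped.
Strict refinements are defined as before, with the four tensor products of the
$E_i$ replaced by box products.

Lemma~\ref{L:rows} is not available here. We use a larger space instead, whose
order alone is sufficient. Write $L^\dd$ for the dual of $L$. Its points are
ideals of $L$. For $I\in X(L^\dd)$, let
\[
 N(I)=X(L)-\bigcup\setm{\wh v}{v\in I},
\]
a closed upper subset of the compact space $X(L)$.

\begin{lemma}\label{L:N}\hfill
\begin{enumerate}
\item[(i)] If $x\in X(L)$, $v\in L$, and $x\nleq v$, then there is
$I\in X(L^\dd)$ with $v\in I$ and $x\in N(I)$.
\item[(ii)] For $L=A\bx B$, the sets just defined are exactly the products
$N(I)\times N(J)$, where $I\in X(A^\dd)$ and $J\in X(B^\dd)$.
\end{enumerate}
\end{lemma}

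\begin{proof}
(i) For each $u\in x$, the set $\setm{I\in X(L^\dd)}{v\in I,\ u\notin I}$ is
compact and nonempty, by Lemma~\ref{L:hat}(i) for $L^\dd$. These sets are downward
directed. Take $I$ in their intersection.

(ii) For $u\in A\bx B$, put $u^*=\setm{(a,b)}{u\ci a\bx b}$. This operation takes
$a\otimes b$ to the box $a\bx b$ formed in $A^\dd\times B^\dd$, and it takes unions
to intersections. So $u^*\in A^\dd\bx B^\dd$. Since $u$ is an intersection of
boxes, $u^{**}=u$. By symmetry, $*$ is an isomorphism of $(A\bx B)^\dd$ onto
$A^\dd\bx B^\dd$ that takes boxes to pure tensors. By Proposition~\ref{P:points},
the points of $L^\dd$ are the ideals generated by the sets
$\setm{a\bx b}{a\in I,\ b\in J}$. Now (ii) follows from \eqref{E:below}.
\end{proof}

The nonempty closed subsets of $X(L)$ form a compact zero-dimensional Hausdorff
space under the Vietoris topology. Let $S(L)$ be the closure, in this space, of
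the set of all nonempty intersections $N(I_1)\cap\dots\cap N(I_k)$, for $k\ge1$.
We make $S(L)$ a linked space, ordered by inclusion, with no adjacent pairs.

By Lemma~\ref{L:N}(ii), the map $(M,N)\mapsto M\times N$ is an isomorphism of
linked spaces from $S(A)\times S(B)$ onto $S(A\bx B)$. By Lemma~\ref{L:N}(i), the
set $\up x$ of all points above a point $x$ is the intersection of the nonempty
family of all $N(I)$ that contain $x$. It is the limit of the finite
subintersections, so $\up x\in S(L)$.

\begin{lemma}\label{L:Sconn}
If $L$ is directly indecomposable, then $S(L)$ is connected.
\end{lemma}

\begin{proof}
Suppose that $S(L)$ is partitioned into two nonempty clopen saturated sets
$\mathcal U$ and $\mathcal U'$. Let $W=\setm{x}{\up x\in\mathcal U}$ and let $W'$ be
its complement. A nonempty finite intersection of sets $N(I)$ is an upper set. So
it lies in $W$ or in $W'$, according as it belongs to $\mathcal U$ or to
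$\mathcal U'$. In particular, $W$ and $W'$ are nonempty.

Let a net of points $x_i\in W$ converge to $x$. A subnet of the sets $\up x_i$
converges to some $N\in\mathcal U$, and $N\ci\up x$ because the order is closed.
So $x\in W$. By symmetry, $W$ is clopen.

Let $Z$ be a set of the form \eqref{E:patch} and let $x\notin Z$; say, $x\in W$.
Then $x\nleq u$. Choose $I$ with $u\in I$ and $x\in N(I)$. Since $N(I)\ci W-\wh u$,
it is disjoint from $Z$. By compactness, $Z\ci\wh w$, for some $w\in I$, and
$x\notin\wh w$. The complement of $Z$ is compact, so $Z$ is a finite intersection
of principal sets. Thus $Z$ is principal, and $L\cong L_W\times L_{W'}$, a
contradiction.
\end{proof}

\begin{theorem}\label{T:box}
Let $A$, $B$, $C$, $D$ be bounded lattices. If $A\bx B$ is directly
indecomposable, then every isomorphism $A\bx B\to C\bx D$ has a strict refinement.
\end{theorem}

\begin{proof}
Identify both products with $L$. By Lemma~\ref{L:Sconn} and
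Proposition~\ref{P:compatible}, the two decompositions of $S(L)$ are compatible.
The one-to-one map $x\mapsto\up x$ respects both decompositions. So the
decompositions of $X(L)$ are compatible, and Lemma~\ref{L:factors} provides the
lattices $E_i$. The largest element of $E_i$ is $X_i$.

We show that $A$ consists of the finite intersections of the sets
\begin{equation}\label{E:box}
 (U_1\times X_2)\cup(X_1\times U_2),\qquad U_i\in E_i.
\end{equation}
Such a set is a section of the box $(U_1\times X_3)\bx(U_2\times X_4)$ of
$C\bx D$, so it belongs to $A$. Conversely, every member of $A$ is a section of a
finite intersection of boxes of $C\bx D$, and every section in $X(A)$ of such a
box has the form \eqref{E:box}.

To $Y\in A$, assign the set of all $(U_1,U_2)\in E_1\times E_2$ with
$U_1\times U_2\ci Y$. By Lemma~\ref{L:rect}, this is an order embedding. It
preserves intersections and it takes the set \eqref{E:box} to $U_1\bx U_2$. So it
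is an isomorphism of $A$ onto $E_1\bx E_2$, and it takes $U_1\times U_2$ to
$U_1\otimes U_2$. We conclude by symmetry, as in Proposition~\ref{P:refine}.
\end{proof}

\section{Discussion}\label{S:discussion}

\subsection{Some corollaries}
Theorems~\ref{T:refine}--\ref{T:box} together give the Main Theorem. We record two
further consequences.

\begin{corollary}\label{C:aut}
Let $A$ and $B$ be directly indecomposable lattices with no common tensor factor
other than $\two$. If $A\otimes B$ is capped, then the natural map
$\Aut A\times\Aut B\to\Aut(A\otimes B)$ is an isomorphism.
\end{corollary}

\begin{proof}
The map is clearly one-to-one. By Corollary~\ref{C:indec} and
Theorem~\ref{T:refine}, every automorphism has a strict refinement. In it, $E_2$
and $E_3$ are factors of both $A$ and $B$. So both are $\two$, and the
automorphism is a tensor product of automorphisms.
\end{proof}

For finite lattices, Theorem~\ref{T:factor}(ii) also covers repeated factors. If
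the $P_i$ are pairwise nonisomorphic primes, then the automorphism group of
$\bigotimes_iP_i^{\otimes n_i}$ is the direct product of the wreath products
$\Aut P_i\wr S_{n_i}$.

Let $\Hom(A,B)$ be the set of maps from $A$ to $B$ that preserve joins and zero,
ordered pointwise.

\begin{corollary}
For nontrivial finite lattices $A$, $B$, $C$ and $n\ge1$, each of the following
implies that $A\cong C$:
\begin{align*}
 A\otimes B&\cong C\otimes B,& A^{\otimes n}&\cong C^{\otimes n},\\
 \Hom(B,A)&\cong\Hom(B,C),& \Hom(A,B)&\cong\Hom(C,B).
\end{align*}
\end{corollary}

\begin{proof}
Nonzero polynomials over $\mathbb N$ can be cancelled and have at most one $n$th
root. This settles the first two cases. For a finite lattice $K$, we have
$\Hom(K,\two)\cong K^\dd$. By the universal property of the tensor product,
$\Hom(A,B)\cong(A\otimes B^\dd)^\dd$, and the other two cases follow.
\end{proof}

Two classical phenomena show the limits of these results.

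\begin{example}\label{E:NH}
Following T.~Nakayama and J.~Hashimoto \cite{NH}, substitute any prime lattice
for $x$ in
\[
 (1+x+x^2)(1+x^3)=(1+x)(1+x^2+x^4).
\]
The four factors are distinct and irreducible over $\mathbb N$. By
Theorem~\ref{T:factor}(iii), we obtain two tensor decompositions of a finite
lattice with no common refinement.
\end{example}

\begin{example}
For a Boolean algebra $G$, let $F(G)$ be the lattice of finitely generated lower
subsets of $G$. Its poset of join-irreducible elements is $G$, so $F(G)$ is
directly indecomposable and determines $G$. Also,
$F(G\times H)\cong F(G)\otimes F(H)$. By Ketonen's theorem, cancellation and
uniqueness of roots fail among countable directly indecomposable lattices. So
refinement is not accompanied by unique factorization in the infinite case.
\end{example}

\subsection{Earlier work}\label{S:earlier}
If $P$ is a finite poset, then $\two^P$ is directly indecomposable exactly when
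$P$ is connected. So our results specialize to statements on powers $A^P$.
Refinement and cancellation for powers were studied by D.~Duffus, B.~J\'onsson,
and I.~Rival \cite{DJR} and by B.~J\'onsson and R.~McKenzie \cite{JM}.
R.~McKenzie \cite{Mc} proved Birkhoff's conjecture on the cancellation of
exponents for all finite posets. Automorphisms of powers were treated by
B.~J\'onsson \cite{Jo} and J.~D. Farley \cite{Fa}; Farley's theorem for finite
exponents is the prototype of Corollary~\ref{C:aut}. These papers also allow bases
that are not lattices, or infinite exponents, and our results do not cover those
cases.

H.~Bauer, K.~Keimel, and R.~K\"ohler \cite{BKK} obtained refinement and
cancellation theorems for ordered topological spaces and for function
semilattices. We claim no novelty for distributive lattices, or for
Proposition~\ref{P:compatible} when there are no adjacent points. For discrete
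antichains, that proposition is the refinement theorem for Cartesian products of
graphs, which goes back to G.~Sabidussi \cite{Sa} and V.~G. Vizing \cite{Vi}. The
use of the decomposition function $g$ comes from C.~C. Chang, B.~J\'onsson, and
A.~Tarski \cite{CJT}. Without distributivity, the closest result we know is that
of B.~Ischi \cite{Is}, on the splitting of automorphisms of tensor products of
complete atomistic lattices under a connectedness hypothesis of a different kind.

The space $X(L)$ is akin to the dual of the distributive envelope of M.~Gehrke and
S.~J. van Gool \cite{GvG}. Critical filters were suggested by the essential closed
sets that underlie the implicational basis of J.-L. Guigues and V.~Duquenne
\cite{GD}. Compactness takes the place of finiteness in our version.

\subsection{Some open problems}
The tensor product of $M_3$ and the free lattice on three generators is not capped
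\cite{GWt}. For such products, the proof of Proposition~\ref{P:points} breaks down.

\begin{problem}
Do any two tensor decompositions of a directly indecomposable join-semilattice
with zero have a common refinement?
\end{problem}

\begin{problem}
Can a finite directly indecomposable lattice be cancelled from tensor products
with arbitrary join-semilattices with zero?
\end{problem}

\end{document}
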